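# A short proof of the adaptation theorem for Wasserstein confidence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deo and Randrianarisoa determined when an honest confidence set for a density can adapt its Wasserstein diameter to unknown Besov smoothness. We give a short proof that uses only textbook results. The confidence set is defined by two inequalities at each wavelet level. Coverage follows from Chebyshev's inequality, and the diameter bound is a deterministic consequence of expanding a square. No adaptive estimator or sample splitting is needed. The proof also removes the logarithmic losses on the torus when $d\ne2$, and weakens the hypothesis of the impossibility statement from $2\alpha+\alpha'<1$ to $\alpha+\alpha'<1$.

## 1. Introduction

### Setting

We observe i.i.d. $X_1,\dots,X_n$, $n\ge2$, with density $f$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $\{1\}\cup\{\psi_{lk}\}$ be a periodised tensor-product Daubechies basis of regularity $S\ge1$. As usual, all smoothness indices are below $S$. Level $l\ge0$ contains $N_l$ wavelets, where $2^{ld}\le N_l\le 2^{(l+1)d}$. Write
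$$\Psi_l(x)=(\psi_{lk}(x))_k,\qquad f_l=\int\Psi_l f,$$
and let $|\cdot|$ be the Euclidean norm. For fixed $q\in[1,\infty]$, put
$$\|f\|_{B^s_{2q}}=\Big|\int f\Big|+\big\|(2^{ls}|f_l|)_{l\ge0}\big\|_{\ell^q},\qquad
\mathcal F(s)=\Big\{f:\ \int f=1,\ \ m\le f\le M,\ \ \|f\|_{B^s_{2q}}\le B\Big\}.$$
In particular, $|f_l|\le B2^{-ls}$ on $\mathcal F(s)$.

We assume $B>1$ and $0<m<1<M$. The statement in [DR] also admits $B=1$, $m=1$ or $M=1$. In those cases every class equals $\{1\}$, so existence is trivial and impossibility cannot hold.

Let $\operatorname{diam}_p$ denote diameter in the Wasserstein distance $W_p$, with $\operatorname{diam}_p\varnothing=0$. The *minimax rate* $r_n^*(s)$ is the largest sequence $r_n$, up to constants, for which
$$\liminf_n\ \inf_{\tilde f}\ \sup_{f\in\mathcal F(s)}P_f\big(W_p(\tilde f,f)\ge r_n\big)>0,$$
where $\tilde f$ ranges over estimators.

Let $0\le r<s$ and $\alpha,\alpha'\in(0,1)$. A confidence set $C_n$ is *honest* if $\inf_{f\in\mathcal F(r)}P_f(f\in C_n)\ge1-\alpha$ for all large $n$. It is *near-optimal adaptive* if, in addition, there are $K,\kappa$ such that for all large $n$
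$$\sup_{f\in\mathcal F(t)}P_f\big(\operatorname{diam}_pC_n>K(\log n)^\kappa r_n^*(t)\big)\le\alpha'\qquad\text{for } t=r \text{ and } t=s.$$

### The known theorem and its proof

Put $s^*=\infty$ if $d\le4$, and $s^*=\dfrac{(2d-4)r+d}{d-4}$ if $d>4$.

**Theorem 1** (Deo and Randrianarisoa [DR, Theorem 1]). *If $s\le s^*$, a near-optimal adaptive $W_2$ confidence set exists for all $\alpha,\alpha'$. If $s>s^*$ and $2\alpha+\alpha'<1$, none exists.*

The only proof I know is that of [DR]. Its existence part follows the risk-estimation method of [RV, BN]:

1. Dominate $W_2$ by a Hilbert norm with logarithmic weights.
2. Build an adaptive thresholding estimator. Bound its risk and its Besov norm, using the Bernstein and Hoffmann-Jørgensen inequalities.
3. Estimate its loss on a second sample, and use this estimate to choose a radius.
4. Treat $d=1$ and $d=2$ by separate constructions.

The impossibility part combines a lower bound for a composite testing problem with a reduction from [GN]. The minimax rates are imported from [NB, GN]. The diameters exceed those rates by a power of $\log n$ when $d\ge3$, and [DR, Remark 7] asks whether this loss can be avoided.

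Recent work on related models [AL, KR] also uses an adaptive estimator followed by risk estimation. Carpentier's method for $L_p$ loss [Ca] combines an adaptive estimator with a composite test of smoothness.

### What is new

We replace steps 1–4 by one definition and two short lemmas, valid in every dimension (Section 3). One further lemma gives both the minimax lower bound and the impossibility result, without a composite testing problem (Section 4). No statistical result from the papers above is used.

The proof yields a stronger statement. Set
$$\varepsilon_n(s)=\begin{cases}n^{-1/2},&d=1,\\ n^{-1/2}\log n,&d=2,\\ n^{-(s+1)/(2s+d)},&d\ge3,\end{cases}
\qquad\qquad \rho_n=n^{-(r+1)/(2r+d/2)}.$$
Let $P_\circ$ be the law of the sample under the uniform density $f^\circ=1$, which belongs to every class. Constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters.

**Theorem 2.** *Let $r\ge0$, $\alpha\in(0,1)$ and $1\le p\le2$.*

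**(a)** *There is an explicit set $C_n$ with $P_f(f\in C_n)\ge1-\alpha$ for all $f\in\mathcal F(r)$ and all $n\ge2$. For every $s$ with $r\le s\le s^*$ and every $\alpha'\in(0,1)$, there is $K$ such that*
$$\sup_{f\in\mathcal F(s)}P_f\big(\operatorname{diam}_pC_n>K\varepsilon_n(s)\big)\le\alpha'\qquad\text{for all }n\ge2.$$

**(b)** *For every $s\ge0$, we have $r_n^*(s)\asymp\varepsilon_n(s)$ if $d\ne2$, and $n^{-1/2}\lesssim r_n^*(s)\lesssim\varepsilon_n(s)$ if $d=2$.*

**(c)** *If $d>4$, every honest $C_n$ and every sequence $\delta_n=o(\rho_n)$ satisfy*
$$\liminf_n P_\circ(\operatorname{diam}_pC_n>\delta_n)\ge1-\alpha.$$

The rates in (b) are due to Niles-Weed and Berthet [NB]. Here they are a by-product.

*Proof that Theorem 2 implies Theorem 1.* Existence follows from (a) and (b). For $d>4$, cross-multiplication gives
$$\frac{s+1}{2s+d}\le\frac{r+1}{2r+d/2}\iff s\le s^*.\tag{1}$$
If $s>s^*$, then (1) and (b) give $K(\log n)^\kappa r_n^*(s)=o(\rho_n)$. By (c), a near-optimal adaptive set must then have $\alpha'\ge1-\alpha$. ∎

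The resulting condition $\alpha+\alpha'<1$ is sharp if randomisation is allowed. When $\alpha+\alpha'\ge1$, one can report $\varnothing$ with probability $\alpha$ and $\mathcal F(r)$ otherwise.

**Sources of ideas.** Confidence sets built from tests on residuals appear in [Ba, DKM], and levelwise test statistics in [Ca]. Removing the diagonal from a quadratic statistic is classical [La, RV]. The mixture bound in Lemma 4(ii) is Ingster's [IS] and is also used in [DR]. The main new point is that the two constraints (3) bound the diameter of the set by themselves, so the set needs no centre.

## 2. Preliminaries

There is a constant $A\ge1$, depending only on the basis, such that for all $l$ and all Lipschitz $u$,
$$\sum_k|\psi_{lk}|\le A2^{ld/2},\qquad \sum_k|\nabla\psi_{lk}|\le A2^{l(d/2+1)},\qquad |u_l|\le A2^{-l}\|\nabla u\|_{L^2}.\tag{2}$$
The first two bounds follow from compact support and scaling. For the third, note that the univariate mother wavelet has a compactly supported primitive. Hence $\psi_{lk}=2^{-l}\partial_i\theta_{lk}$ for some coordinate $i$, with $\|\theta_{lk}\|_{L^1}\lesssim2^{-ld/2}$ and $\sum_k|\theta_{lk}|\lesssim2^{ld/2}$. Integration by parts and Cauchy–Schwarz give
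$$|u_l|^2\le4^{-l}\sum_k\|\theta_{lk}\|_{L^1}\int|\theta_{lk}|\,|\nabla u|^2\lesssim4^{-l}\|\nabla u\|_{L^2}^2.$$

We use $W_1\le W_p\le W_2$ and the following known comparison [Pe, NB], which [DR] quotes. For completeness we include the standard Hopf–Lax proof (compare [Le]).

**Lemma 1.** *If $f,g\ge m$ are bounded densities and $D=\sum_l2^{-l}|f_l-g_l|$, then $W_2(f,g)\le Am^{-1/2}D$.*

*Proof.* For Lipschitz $u$, let $Q_0u=u$ and $Q_tu(x)=\inf_y\{u(y)+\operatorname{dist}(x,y)^2/(2t)\}$. This function is Lipschitz in $(t,x)$ and satisfies $\partial_tQ_tu=-\frac12|\nabla Q_tu|^2$ almost everywhere [Ev, §3.3]. Kantorovich duality [Vi, Chapter 1] states that
$$\tfrac12W_2(f,g)^2=\sup_u\Big(\int gQ_1u-\int fu\Big).$$
By Parseval's identity and (2), for almost every $t\in[0,1]$,
$$\frac{d}{dt}\int\big((1-t)f+tg\big)Q_tu\ \le\ AD\|\nabla Q_tu\|_{L^2}-\frac m2\|\nabla Q_tu\|_{L^2}^2\ \le\ \frac{A^2D^2}{2m}.$$
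Integrate over $t\in[0,1]$. ∎

## 3. The confidence set

At each level, take the sample mean and the usual estimate of its total variance:
$$Y_l=\frac1n\sum_i\Psi_l(X_i),\qquad V_l=\frac1{n(n-1)}\sum_i|\Psi_l(X_i)-Y_l|^2.$$
By (2), we always have $V_l\le2A^22^{ld}/n$.

Let $J=0$ if $d\le4$. If $d>4$, define the real number $J$ by $2^J=n^{1/(2r+d/2)}$. For $\lambda\ge1$, put
$$w_l=1+|l-J|,\qquad \tau_l=\lambda w_l\,2^{ld/4}n^{-1/2}.$$
The weights serve only for a union bound, through $\sum_lw_l^{-2}\le4$.

**Definition.** $C_n(\lambda)$ is the set of $g\in\mathcal F(r)$ such that, for every $l\ge0$,
$$\Big|\,|Y_l-g_l|^2-V_l\,\Big|\le\tau_l^2\qquad\text{and}\qquad|\langle Y_l-g_l,\ g_l\rangle|\le\tau_l|g_l|.\tag{3}$$

In words, the residual must have the length expected of noise, and it must be nearly orthogonal to the candidate. Pythagoras' theorem then determines $|g_l|$ up to $O(\tau_l)$. At high levels this is much smaller than the noise level $2^{ld/2}n^{-1/2}$.

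(Measurability is routine. The class $\mathcal F(r)$ is $W_p$-compact, and (3) is a closed condition on the pair consisting of the sample and $g$. So the diameter is upper semicontinuous in the sample, and the set has a Borel selection wherever it is nonempty.)

**Lemma 2 (coverage).** *For $f\in\mathcal F(r)$, we have $P_f(f\notin C_n(\lambda))\le20MA^2/\lambda^2$.*

*Proof.* Fix $l$ and let $\xi_i=\Psi_l(X_i)-f_l$. These vectors are independent and centred. For any fixed vector $v$, orthonormality gives
$$E\langle\xi_1,v\rangle^2\le\int\Big(\sum_kv_k\psi_{lk}\Big)^2f\le M|v|^2.\tag{4}$$
Therefore $E\langle Y_l-f_l,f_l\rangle^2\le M|f_l|^2/n$.

Since $\sum_i|\Psi_l(X_i)-Y_l|^2=\sum_i|\xi_i|^2-n|Y_l-f_l|^2$, we also have
$$|Y_l-f_l|^2-V_l=\frac2{n(n-1)}\sum_{i<j}\langle\xi_i,\xi_j\rangle.$$
The summands are centred and uncorrelated. Conditioning on $\xi_2$ and using (4) and (2) gives $E\langle\xi_1,\xi_2\rangle^2\le ME|\xi_2|^2\le MA^22^{ld}$. So the left side has second moment at most $4MA^22^{ld}/n^2$.

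By Chebyshev's inequality, $f$ violates (3) at level $l$ with probability at most
$$\frac{4MA^22^{ld}}{n^2\tau_l^4}+\frac M{n\tau_l^2}\le\frac{5MA^2}{\lambda^2w_l^2}.$$
(If $f_l=0$, the second constraint holds trivially.) Sum over $l$. ∎

**Lemma 3 (size).** *For every sample, all $f,g\in C_n(\lambda)$ and all $l$,*
$$|g_l-f_l|\le2\min\big(|f_l|,\sqrt{V_l}\big)+3\min\big(B2^{-lr},\tau_l\big).$$

*Proof.* Let $T=|Y_l|^2-V_l$. Expanding $|Y_l|^2=|(Y_l-g_l)+g_l|^2$ and using (3) gives
$$\big|T-|g_l|^2\big|\le\tau_l^2+2\tau_l|g_l|.$$
The same holds for $f$. Hence
$$(|g_l|-\tau_l)^2\le T+2\tau_l^2\le(|f_l|+\tau_l)^2+2\tau_l^2\le(|f_l|+2\tau_l)^2.$$
Thus $|g_l|\le|f_l|+3\tau_l$, and so $|g_l-f_l|\le2|f_l|+3\tau_l$.

By the first constraint, $f_l$ and $g_l$ both lie within $\sqrt{V_l}+\tau_l$ of $Y_l$. So also $|g_l-f_l|\le2\sqrt{V_l}+2\tau_l$.

These two bounds prove the lemma when $\tau_l\le B2^{-lr}$. Otherwise use $|g_l-f_l|\le2B2^{-lr}$, which holds on $\mathcal F(r)$. ∎

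**Proof of Theorem 2(a).** Let $r\le s\le s^*$, and suppose that $C_n(\lambda)$ contains some $f\in\mathcal F(s)$. By Lemmas 1 and 3, every $g\in C_n(\lambda)$ satisfies $W_2(f,g)\lesssim\Sigma_1+\lambda\Sigma_2$, where
$$\Sigma_1=\sum_l\min\Big(2^{-l(s+1)},\ \frac{2^{l(d/2-1)}}{\sqrt n}\Big),\qquad
\Sigma_2=\sum_l\min\Big(2^{-l(r+1)},\ \frac{w_l2^{l(d/4-1)}}{\sqrt n}\Big).$$
Splitting the first sum at $2^l=n^{1/(2s+d)}$ gives $\Sigma_1\lesssim\varepsilon_n(s)$. The second sum obeys the same bound:

- If $d\le3$, then $\Sigma_2\le n^{-1/2}\sum_l(1+l)2^{-l/4}\lesssim n^{-1/2}\lesssim\varepsilon_n(s)$.
- If $d=4$, splitting at $2^l=\sqrt n$ gives $\Sigma_2\lesssim n^{-1/2}\log^2n\lesssim\varepsilon_n(s)$, because $\frac{s+1}{2s+4}<\frac12$.
- If $d>4$, then $2^{-J(r+1)}=2^{J(d/4-1)}n^{-1/2}=\rho_n$. Splitting at $J$ and using (1),
$$\Sigma_2\le\rho_n\sum_{l\le J}(1+J-l)2^{-(J-l)/4}+\rho_n\sum_{l>J}2^{-(l-J)}\lesssim\rho_n\le\varepsilon_n(s).$$

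We have proved the deterministic implication
$$C_n(\lambda)\cap\mathcal F(s)\ne\varnothing\quad\Longrightarrow\quad\operatorname{diam}_2C_n(\lambda)\lesssim\lambda\,\varepsilon_n(s).\tag{5}$$

Put $\lambda_\alpha=1+(20MA^2/\alpha)^{1/2}$ and $C_n=C_n(\lambda_\alpha)$. Lemma 2 gives the coverage. For the diameter, let $\lambda=\max(\lambda_\alpha,\lambda_{\alpha'})$, so that $C_n\subset C_n(\lambda)$. Under any $f\in\mathcal F(s)$, the set $C_n(\lambda)$ contains $f$ with probability at least $1-\alpha'$. On that event (5) applies. ∎

## 4. The lower bounds

Fix a level $l$, write $N=N_l$, and let $a>0$. For $\omega\in\{\pm1\}^N$, put
$$f^\omega=1+a\sum_k\omega_k\psi_{lk}.$$
Then $\int f^\omega=1$, $\|f^\omega-1\|_\infty\le Aa2^{ld/2}$ and $\|f^\omega\|_{B^s_{2q}}=1+2^{ls}a\sqrt N$. So there is a constant $c_0\in(0,\frac14]$ such that, for every $s\ge0$,
$$a\le c_02^{-l(s+d/2)}\quad\Longrightarrow\quad f^\omega\in\mathcal F(s)\ \text{ for all }\omega.\tag{6}$$
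Write $P_\omega$ for the law of the sample under $f^\omega$, and $\operatorname{Av}$ for the average over signs.

**Lemma 4.** *Suppose that the $f^\omega$ are densities and $na^2\le1/16$. Let $\delta=a2^{l(d/2-1)}/(2A)$.*

*(i) Every confidence set $C$ satisfies $\operatorname{Av}P_\omega(f^\omega\in C,\ \operatorname{diam}_1C<\delta)\le e^{-N/32}$.*

*(ii) Every event $G$ satisfies $\operatorname{Av}P_\omega(G)\le P_\circ(G)+\big(e^{Nn^2a^4/2}-1\big)^{1/2}$.*

*Proof.* Let $Z_\omega=dP_\omega/dP_\circ$. By orthonormality,
$$E_\circ Z_\omega Z_{\omega'}=\big(1+a^2\langle\omega,\omega'\rangle\big)^n\le e^{na^2\langle\omega,\omega'\rangle}.\tag{7}$$

(i) Suppose that $\omega$ and $\omega'$ differ in at least $N/4$ places. By (2), the function $u=\frac12\sum_k(\omega_k-\omega_k')\psi_{lk}$ has Lipschitz constant at most $A2^{l(d/2+1)}$. Also $\int u(f^\omega-f^{\omega'})\ge aN/2$. Hence $W_1(f^\omega,f^{\omega'})\ge\delta$.

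It follows that a set of diameter less than $\delta$ contains at most a fraction $P(\operatorname{Bin}(N,\frac12)<N/4)$ of the $f^\omega$. By Hoeffding's inequality, this fraction is at most $e^{-N/8}$. Let $I_\omega$ be the indicator of the event in (i). Cauchy–Schwarz and (7) give
$$\operatorname{Av}E_\circ Z_\omega I_\omega\le\big(\operatorname{Av}E_\circ Z_\omega^2\big)^{1/2}\big(E_\circ\operatorname{Av}I_\omega\big)^{1/2}\le e^{Nna^2/2}e^{-N/16}\le e^{-N/32}.$$

(ii) Let $Z=\operatorname{Av}Z_\omega$. Averaging (7) gives $E_\circ Z^2\le\cosh(na^2)^N\le e^{Nn^2a^4/2}$. Since $E_\circ Z=1$,
$$\operatorname{Av}P_\omega(G)-P_\circ(G)\le E_\circ|Z-1|\le(E_\circ Z^2-1)^{1/2}.\qquad∎$$

**Proof of Theorem 2(b).** For the upper bound, apply (a) with $r=s$. Estimate $f$ by a Borel selection from $C_n$, or by $1$ if $C_n$ is empty. The error exceeds $K\varepsilon_n(s)$ with probability at most $\alpha+\alpha'$. This can be made arbitrarily small, so $r_n^*(s)\lesssim\varepsilon_n(s)$.

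For the lower bound, take $a=c_0n^{-1/2}$. Take $l=0$ if $d\le2$, and $l=\lfloor(\log_2n)/(2s+d)\rfloor$ if $d\ge3$. By (6), all $f^\omega$ lie in $\mathcal F(s)$. Moreover, $\delta\asymp n^{-1/2}$ if $d\le2$, and $\delta\asymp\varepsilon_n(s)$ if $d\ge3$. Given an estimator $\tilde f$, apply Lemma 4(i) to the $W_1$ ball of radius $\delta/3$ around it. This gives
$$\max_\omega P_\omega\big(W_p(\tilde f,f^\omega)\ge\delta/3\big)\ge1-e^{-1/32}.\qquad∎$$

**Proof of Theorem 2(c).** Fix $\eta\in(0,c_0]$. With $J$ as in Section 3, take $l=\lfloor J\rfloor$ and $a=\eta2^{-J(r+d/2)}$. By (6), all $f^\omega$ lie in $\mathcal F(r)$. Also
$$na^2=\eta^22^{-Jd/2}\le\tfrac1{16},\qquad Nn^2a^4\le2^d\eta^4,\qquad\delta\asymp\eta\rho_n.$$
For large $n$ we have $\delta>\delta_n$. Honesty and the two parts of Lemma 4 then give
$$\begin{aligned}1-\alpha\le\operatorname{Av}P_\omega(f^\omega\in C_n)&\le e^{-N/32}+\operatorname{Av}P_\omega(\operatorname{diam}_1C_n\ge\delta)\\
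&\le e^{-N/32}+P_\circ(\operatorname{diam}_pC_n>\delta_n)+\big(e^{2^d\eta^4}-1\big)^{1/2}.\end{aligned}$$
Let $n\to\infty$, so that $N\to\infty$. Then let $\eta\to0$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. The same proof on $\mathbb R^d$

The companion result [DR, Theorem 2] concerns $W_1$ on $\mathbb R^d$. There it requires a second adaptive estimator and a second risk estimate. Here the definition (3) stays the same.

Use the Daubechies basis of $L^2(\mathbb R^d)$. In the Besov norm, replace $|\int f|$ by the $\ell^2$ norm of the scaling coefficients. For fixed $B,M,\beta,\gamma,L>0$, let $\mathcal G(s)$ consist of the densities with
$$\|f\|_{B^s_{2q}}\le B,\qquad f\le M,\qquad\int e^{\beta|x|^\gamma}f\le L.$$

**Theorem 3.** *Take $p=1$ and replace $\mathcal F$ by $\mathcal G$. Theorem 2(a) and the upper bound in (b) hold with $\varepsilon_n(s)$ multiplied by $(\log n)^{(1+d/2)/\gamma}$. Given $s\ge r$, if $L$ is large enough, then the lower bounds in (b) hold at $r$ and $s$, and (c) holds for some fixed $f^\circ\in\mathcal G(s)$.*

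As in Section 1, this gives [DR, Theorem 2], whose benchmark is $\varepsilon_n(s)$ up to logarithms [DR, §4.3]. Adaptation is possible if $s\le s^*$. It is impossible if $s>s^*$, $L$ is large and $\alpha+\alpha'<1$.

*Proof. Upper bounds.* Include the scaling functions in level $0$. The vectors $\Psi_l(x)$ and $f_l$ now lie in $\ell^2$, and $|f_l|\le B2^{-ls}$ still holds on $\mathcal G(s)$. The bounds (2) also hold, except that at $l=0$ the third is replaced by $|u_0|\le\|u\|_{L^2}$. The moment condition makes the classes $W_1$-compact.

Lemmas 2 and 3 used neither finite dimension nor the lower bound $m$, so they hold verbatim. Only Lemma 1 needs replacing.

Let $u$ be 1-Lipschitz with $u(0)=0$. Put
$$R=1+(\beta^{-1}\log n)^{1/\gamma},\qquad v(x)=u(x)\min\{1,(2-|x|/R)_+\}.$$
Then $v$ is supported in $\{|x|\le2R\}$, with $|v|\le2R$ and $|\nabla v|\le3$. Hence $|v_l|\lesssim R^{1+d/2}2^{-l}$ for all $l\ge0$. Moreover,
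$$|u(x)-v(x)|\le|x|\mathbf 1_{|x|>R}\lesssim e^{-\beta R^\gamma/2}e^{\beta|x|^\gamma}\le n^{-1/2}e^{\beta|x|^\gamma}.$$
The Kantorovich–Rubinstein formula $W_1(f,g)=\sup_u\int u(f-g)$ and Parseval's identity give, for $f,g\in\mathcal G(r)$,
$$W_1(f,g)\lesssim R^{1+d/2}\sum_l2^{-l}|f_l-g_l|+n^{-1/2}.$$
Use this in place of Lemma 1.

*Lower bounds.* At level $l$, use only the $N_l$ mean-zero wavelets with translation index in $\{0,\dots,2^l-1\}^d$. Their supports lie in a bounded set $U$ that does not depend on $l$.

Take a smooth, compactly supported density $\varphi$ that is constant and positive near $0$, and put $f^\circ=\sigma^{-d}\varphi(\cdot/\sigma)$. For $\sigma\ge1$, the standard embedding $H^S\subset B^s_{2q}$ gives $\|f^\circ\|_{B^s_{2q}}\lesssim\sigma^{-d/2}$. Fix $\sigma$ so large that $\|f^\circ\|_{B^s_{2q}}\le B/2$, that $f^\circ\le M/2$, and that $f^\circ$ equals a constant $h>0$ on $U$. Define
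$$f^\omega=f^\circ+a\sqrt h\sum_k\omega_k\psi_{lk}.$$
These functions are supported in one fixed compact set, and every density on that set meets the moment condition once $L$ is large. After decreasing $c_0$, implication (6) therefore holds for $\mathcal G(r)$ and $\mathcal G(s)$.

Finally,
$$\int_{\{f^\circ>0\}} \frac{f^\omega f^{\omega'}}{f^\circ}=1+a^2\langle\omega,\omega'\rangle,$$
so (7) is unchanged. Section 4 now applies with $\delta$ multiplied by the constant $\sqrt h$. ∎
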